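\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{subsection}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hE}{\hat{\mathbb E}}
\newcommand{\hP}{\hat{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\W}{\mathcal W}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bt}{\mathbf t}

\begin{document}
\title{Hierarchical equilibria and genealogies of multilevel branching populations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
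We study populations on the hierarchical group $\Omega_N$ in which critical branching acts on $k$ nested levels. The offspring law at level $i$ has finite variance ($\beta_i=1$) or lies in the normal domain of attraction of a $(1+\beta_i)$-stable law. We give a necessary and sufficient condition for persistence, and we determine the hierarchical mean-field limit $N\to\infty$ near the critical dimension $2\sum_i1/\beta_i$ for every sequence of migration constants for which the model is defined. Under an explicit summability condition the block averages converge, together with their genealogy, to a cascade of subordinators. Otherwise they tend to zero. This extends a theorem of Dawson, Gorostiza and Wakolbinger on two levels of binary branching. We also settle their conjecture on the limiting genealogy. It is true for two levels, and in fact in all cases except one level with finite variance. There it fails as stated, and it becomes true when relatives are defined through their last immigrant ancestor.
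\end{abstract}

\noindent{\bf Mathematics Subject Classifications (2020):} Primary 60J80; Secondary 60J68, 60G51, 60K35.

\medskip
\noindent{\bf Key words:} Multilevel branching, hierarchical mean-field limit, persistence, backward tree, genealogy.

\tableofcontents

\section{Introduction}

A critical branching population on an infinite space has a nontrivial equilibrium only if migration disperses relatives faster than reproduction accumulates them. When whole families are also copied or erased, as in the multilevel model of Dawson and Hochberg \cite{DH}, more dispersal is needed. For binary branching the critical Euclidean dimension is $2$ with one level (see \cite{GW}) and $4$ with two levels \cite{Wu,HW,GHW}; see also \cite{GH,DGW1}.

On the hierarchical group $\Omega_N$ the neighbourhood of the critical dimension can be examined in the limit $N\to\infty$, in which balls of different radii evolve on separated time scales. Dawson and Greven \cite{DG} did this for one level of Feller branching. Dawson, Gorostiza and Wakolbinger \cite{DGW} treated two levels of binary branching. For migration constants with $\sum c_j^{-2}<\infty$ and $\limsup c_{j+1}/c_j<\infty$, they proved that the equilibrium densities in nested balls converge to a backward Markov chain, which they represented by a cascade of subordinators. They conjectured, for one and for two levels, that the genealogy of the population converges to the genealogy of the jumps in this cascade.

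In this paper we allow any number of levels, with a finite-variance or stable-type offspring law at each of them, and we drop the condition on $c_{j+1}/c_j$. We prove convergence of the densities together with the genealogy, and we show that our summability condition is necessary as well as sufficient for a nonzero limit (Theorem \ref{main}). With $k$ levels of finite variance the condition is $\sum c_j^{-k}<\infty$. With heavy tails it depends on the heaviest tail, and it contains a logarithmic factor if several levels share that tail. We also find the exact persistence criterion for fixed $N$ (Theorem \ref{persist}) and decide the conjecture (Theorem \ref{conj}). We are not aware of earlier results on the mean-field limit with more than two levels or with infinite variance.

The proof in \cite{DGW} uses second moments and martingale problems for the family sizes in two successive balls. Ours is static. We cut the genealogy at the jumps of size greater than $j$ and call the pieces $j$-clusters. The sizes of the $j$-clusters inside a $(j+1)$-cluster obey a law of large numbers, and each of them falls into a prescribed sub-ball with probability $1/N$. This thinning produces the Poisson process of jumps of a subordinator.

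Several ingredients are borrowed. The backward tree is due to Kallenberg \cite{K}; it was adapted to continuous time in \cite{GW} and used for two levels in \cite{HW,GHW}. Our re-rooting arguments are instances of the mass transport principle \cite{AL}. Cutting a branching tree at rare marks to obtain a Poisson cascade is in the spirit of Bertoin's tree of alleles \cite{B}. The description of genealogies by composed subordinators goes back to Bertoin and Le Gall \cite{BL}, and in the present setting to \cite{DGW}.

\section{Overview}

\subsection{Hierarchies of multilevel branching equilibria}

\subsubsection{Branching mechanisms}
Fix $k\ge1$. For $i=1,\dots,k$ let $\gamma_i>0$, and let $\xi_i$ be a $\mathbb Z_+$-valued random variable with mean one and generating function $g_i$. We assume throughout that
\begin{equation}\label{psi}
\psi_i(v):=\gamma_i\big(g_i(1-v)-1+v\big)\sim b_iv^{1+\beta_i}\qquad\text{as }v\downarrow0,
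\end{equation}
with $b_i>0$ and $0<\beta_i\le1$. The case $\beta_i=1$ is that of finite positive variance. Binary branching at rate one has $\psi_i(v)=v^2/2$. Put
\[
\mu=\sum_{i=1}^k\frac1{\beta_i},\qquad \beta=\min_i\beta_i,\qquad
p=\begin{cases}\#\{i:\beta_i=\beta\}&\text{if }\beta<1,\\ 1&\text{if }\beta=1.\end{cases}
\]
Let $W_1,\dots,W_k$ be independent, with $W_i=1$ if $\beta_i=1$, and $\Pb(W_i>x)=x^{-\beta_i}$ for $x\ge1$ if $\beta_i<1$. Our criteria use the function
\[
H(\eps)=\E[1\wedge\eps W_1\cdots W_k].
\]
It is concave and nondecreasing, it equals $1$ for $\eps\ge1$, and $H(\eps)\asymp\eps^\beta(\log(e/\eps))^{p-1}$ for $\eps\le1$ (Lemma \ref{H}).

\subsubsection{A cascade of subordinators}
Let $E_0=\{0,1\}$, and let $E_i$ be the Polish space of finite measures on $E_{i-1}$ with the weak topology. Let $X^0$ jump from $1$ (alive) to $0$ (dead) at rate one. Let $X^i$ be the $E_i$-valued superprocess with motion $X^{i-1}$ and branching mechanism $b_iv^{1+\beta_i}$; its transition kernels are constructed in Lemma \ref{super}. The living mass is given by $m_0(x)=x$ and $m_i(\eta)=\langle\eta,m_{i-1}\rangle$. Let $x_\eps\in E_k$ be obtained from $1\in E_0$ by applying the map $x\mapsto\eps\delta_x$ $k$ times, and put
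\begin{equation}\label{Phi}
\Phi(r)=\int_0^\infty\lim_{\eps\downarrow0}\eps^{-k}\,\E_{x_\eps}\big[1-e^{-rm_k(X^k_s)}\big]\,ds .
\end{equation}
Proposition \ref{scaling} shows that $\Phi(r)=\E[(1-e^{-r\hat Y})/\hat Y]$ for a random variable $\hat Y$ with values in $(0,\infty)$.

Given positive numbers $c_j$, let $\hat\nu_j$ be the law of $c_j^{-\mu}\hat Y$. Let $S_1,S_2,\dots$ be independent driftless subordinators with L\'evy measures $\nu_j(dy)=y^{-1}\hat\nu_j(dy)$. Their Laplace exponents are $\Phi_j(r)=c_j^\mu\Phi(c_j^{-\mu}r)$, and $\E S_j(a)=a$. For binary branching with $k=1,2$ these are the subordinators of \cite{DG,DGW}; see subsection \ref{ident}. Write $S_{\ell,L}=S_\ell\circ\dots\circ S_L$. The decisive condition is
\begin{equation}\label{S}
\sum_jH(c_j^{-\mu})<\infty,\qquad\text{equivalently}\qquad
\sum_jc_j^{-\mu\beta}\big(\log(2+c_j)\big)^{p-1}<\infty .
\end{equation}

\begin{proposition}\label{entrance}
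Let $\theta>0$.

a) If (\ref{S}) holds, then $\zeta^\theta_\ell=\lim_{L\to\infty}S_{\ell,L}(\theta)$ exists in $L^1$. It satisfies $\E\zeta^\theta_\ell=\theta$ and $\zeta^\theta_\ell=S_\ell(\zeta^\theta_{\ell+1})$, and $\zeta^\theta_\ell\to\theta$ a.s.\ and in $L^1$ as $\ell\to\infty$.

b) If (\ref{S}) fails, then $\Phi_L\circ\dots\circ\Phi_\ell(r)\to0$ as $L\to\infty$, for all $r$ and $\ell$. Hence $S_{\ell,L}(\theta)\to0$ in probability.
\end{proposition}

\subsubsection{Genealogy}
A {\em labelled forest} of height $L$ is a countable set of nodes, each with a height in $\{1,\dots,L\}$ and a nonnegative label. The labels are summable, and each node of height $j<L$ has a parent of height $j+1$.

A {\em matching} of two forests is a height-preserving bijection between subsets of their nodes such that the parents of two matched nodes are matched to each other. Its {\em cost} is the sum of the absolute label differences of the matched pairs, plus the sum of the labels of all unmatched nodes. The infimal cost $d$ is a pseudometric, since matchings can be composed. For random forests, $\W$ denotes the infimum of $\E d$ over all couplings.

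The cascade defines a forest $\fC_L(a)$. Its nodes of height $L$ are the jumps of $S_L$ in $[0,a]$. The children of a jump of $S_{j+1}$ at time $u$ are the jumps of $S_j$ in $(S_{j+1}(u-),S_{j+1}(u)]$. The labels are the jump sizes. Thus, given the higher nodes, the children of the nodes of height $j+1$ form independent Poisson processes, with intensity $y\nu_j$ for a node with label $y$. Under (\ref{S}) we put $\fC^\theta_L=\fC_L(\zeta^\theta_{L+1})$. Its labels at height $j$ add up to $\zeta_j^\theta$.

\subsection{Multilevel branching systems in a hierarchical geography}

\subsubsection{Migration and branching}
For $N\ge2$, $\Omega_N$ is the group of sequences $(z_1,z_2,\dots)$ in $\mathbb Z/N\mathbb Z$ with finitely many nonzero terms, and $|z|$ is the index of the last nonzero term, with $|0|=0$. The ball $B_j=\{|z|\le j\}$ has $N^j$ points. An individual makes jumps of size $j\ge1$ at rate $q_j>0$, where $\sum q_j<\infty$, and the increment is uniform on $\{|z|=j\}$. It leaves $B_j$ at rate
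\[
\lambda_j=\sum_{m>j}q_m .
\]

A {\em $0$-unit} is an individual, and an {\em $i$-unit} is a finite collection of $(i-1)$-units. The $k$-units are called {\em clans}. {\em Branching at level $i$} means that each $(i-1)$-unit, at rate $\gamma_i$, is replaced within its $i$-unit by a random number of identical copies. This number is distributed as $\xi_i$, and the copies then evolve independently. When a unit is copied, each individual in it is the parent of its own copies. The individuals therefore have an ordinary genealogy. Given this genealogy, they perform independent random walks along its edges.

\subsubsection{Equilibria}
Let $\bt=(t_1,\dots,t_k)$ with $t_1\ge\dots\ge t_k>0$. At time $-t_1$ we place a Poisson number of individuals with mean $\theta$ at each site, each forming a clan of its own. Branching at level $i$ is switched on at time $-t_i$, and the population is observed at time $0$. We write $t$ for $\bt=(t,\dots,t)$.

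For two individuals $x,x'$ alive at time $0$, write $x\approx_jx'$ if they are joined by a path in the genealogy that contains no jump of size greater than $j$. The equivalence classes are the {\em $j$-clusters}. Each lies in one ball of radius $j$, and its members share their last immigrant ancestor into that ball.

Following \cite{DGW}, write $x\sim_jx'$ if $x$ and $x'$ have a common ancestor that was located in $B_j$. This is an equivalence relation on the individuals in $B_j$, because the ancestors of an individual are linearly ordered.

The {\em local picture} in $B_L$ consists of the individuals in $B_L$, their positions, and the relations $\approx_j$ and $\sim_j$ for $j\le L$, up to renaming of the individuals. It takes countably many values.

\begin{theorem}\label{persist} (Persistence criterion)
For each $L$, the law of the local picture converges in total variation as $t_k\to\infty$. The limit, which we call the {\em equilibrium}, has a mean number $\theta$ of individuals per site if
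\begin{equation}\label{P}
\sum_jH\big(N^{-j}\lambda_j^{-\mu}\big)<\infty ,
\end{equation}
and it is empty otherwise.
\end{theorem}

The limit does not depend on how the $t_i$ tend to infinity. For $k=2$, letting $t_1\to\infty$ first gives the initial state used in \cite{DGW}, namely the Poisson system of families of the one-level equilibrium. So our equilibrium is the one studied there.

\subsection{The hierarchical mean-field limit ``near dimension $2\mu$''}

\subsubsection{Convergence theorem}
We now take the $(\mu,(c_j),N)$-random walk of \cite{DGW2}, that is,
\begin{equation}\label{rates}
q_{j+1}=c_jN^{-j/\mu},\qquad j\ge0 .
\end{equation}
For constant $c_j$ its return probabilities are of order $t^{-\mu}$, as in Euclidean dimension $2\mu$. The walk exists for large $N$ if and only if $\sup_{j\ge1}c_j^{1/j}<\infty$, and we assume this whenever we use (\ref{rates}). By dominated convergence,
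\begin{equation}\label{lambda}
\lambda_jN^{j/\mu}\downarrow c_j\qquad\text{as }N\to\infty .
\end{equation}

Let $\zeta^{(N)}_j$ be the number of individuals in $B_j$ in equilibrium, divided by $N^j$. Let $\fC^{(N)}_L$ be the forest whose nodes of height $j$ are the $j$-clusters $C$ in $B_j$, with labels $|C|/N^j$, and in which parenthood is given by inclusion. A superscript $(N,t)$ refers to the same objects in the system started at time $-t$.

\begin{theorem}\label{main} (Hierarchical mean-field limit)
Assume (\ref{psi}) and (\ref{rates}), and let $\theta>0$.

a) If (\ref{S}) holds, then the equilibrium has intensity $\theta$ for all large $N$, and for every $L$
\[
\W\big(\fC^{(N)}_L,\fC^\theta_L\big)\to0\qquad\text{as }N\to\infty .
\]
In particular $\{\zeta^{(N)}_\ell\}_{\ell\ge1}\Longrightarrow\{\zeta^\theta_\ell\}_{\ell\ge1}$.

b) If (\ref{S}) fails, then $\zeta_\ell^{(N)}\to0$ in probability for every $\ell\ge1$.
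\end{theorem}

\begin{remark}\rm
a) The main theorem of \cite{DGW} is the last assertion of part a) for $k=2$, binary branching and $\limsup c_{j+1}/c_j<\infty$.

b) For $k$ levels with finite variance, (\ref{S}) reads $\sum c_j^{-k}<\infty$. For $k$ levels with a common index $\beta<1$ it reads $\sum c_j^{-k}(\log(2+c_j))^{k-1}<\infty$.

c) If $c_{j+1}/c_j$ is bounded, then (\ref{S}) and (\ref{P}) are equivalent for large $N$. In general they are not. For $c_j=1$ ($j$ even) and $c_j=2^j$ ($j$ odd), the system persists for every large $N$, but its mean-field limit is zero.
\end{remark}

\subsubsection{Common ancestors in a ball}
Fix $1\le\ell\le L$. Let $\fF^{(N)}_{\ell,L}$ be the forest whose nodes of height $j\in\{\ell,\dots,L\}$ are the $\sim_j$-classes of the equilibrium population in $B_\ell$, labelled by their cardinalities divided by $N^\ell$. Define $\widetilde\fF^{(N)}_{\ell,L}$ in the same way with $\approx_j$.

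Let $\fF^\theta_{\ell,L}$ be obtained from $\fC^\theta_L$ by discarding the heights below $\ell$ and relabelling each node with the total label of its descendants of height $\ell$. Its labels at height $j$ are the jumps of $S_{\ell,j}$ in $[0,\zeta^\theta_{j+1}]$.

The conjecture in \cite{DGW} (in the subsection on the genealogy in the hierarchical mean-field limit) is that $\fF^{(N)}_{\ell,\cdot}$ converges to $\fF^\theta_{\ell,\cdot}$, in a topology that is left open. The heights of the limit forest are numbered there from $\ell+1$; we have aligned them with the radii.

\begin{theorem}\label{conj}
Assume (\ref{psi}), (\ref{rates}) and (\ref{S}), and let $N\to\infty$.

a) In all cases $\W(\widetilde\fF^{(N)}_{\ell,L},\fF^\theta_{\ell,L})\to0$.

b) If $\mu>1$, and in particular if $k\ge2$, then $\W(\fF^{(N)}_{\ell,L},\fF^\theta_{\ell,L})\to0$.

c) If $\mu=1$, that is, for one level with finite variance, then the ranked labels at height $\ell$ of $\fF^{(N)}_{\ell,L}$ do not converge to those of $\fF^\theta_{\ell,L}$, even in the sense of finite-dimensional distributions.
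\end{theorem}

The proofs rest on three facts about clusters, obtained in section \ref{sec3}: a scaling limit, tail bounds, and a law of large numbers. Section \ref{sec4} deals with the cascade, and the three theorems are proved in section \ref{sec5}. We write $\const$ for finite constants and $\kappa$ for positive constants. Unless stated otherwise they depend only on the branching mechanisms, and they may change from line to line.

\section{Clusters in multilevel branching}\label{sec3}

\subsection{The backward tree}

Let $\Pb(\hat\xi_i=n)=n\Pb(\xi_i=n)$. Under a probability $\hP$, let $A_1,\dots,A_k$ be independent random measures on $(-\infty,0]$. The atoms of $A_i$ occur at rate $\gamma_i$ and have independent masses distributed as $\hat\xi_i-1$. Write $A_i(s)=A_i((-s,0])$, so that $\hE(1-v)^{A_i(s)}=e^{-s\psi_i'(v)}$.

By convexity and (\ref{psi}), $\psi_i'(v)\sim(1+\beta_i)b_iv^{\beta_i}$. Hence $\hE[1-e^{-vA_i(s)}]\le\const\,sv^{\beta_i}$, and so
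\begin{equation}\label{Abound}
\hE\big[1\wedge zs^{-1/\beta_i}(1+A_i(s))\big]\le\const\,z^{\beta_i},\qquad s\ge1,\ z>0 .
\end{equation}
In particular the variables $s^{-1/\beta_i}(1+A_i(s))$, $s\ge1$, are tight.

We construct a clan $\mathcal T_\bt$ with a distinguished ancestral line, the {\em spine}. The spine ends at time $0$ in an individual $o$ at the origin, and it runs backwards as an independent random walk. At time $-t_1$ the clan consists of the spine individual alone. At each atom $u>-t_i$ of $A_i$, we add $A_i(\{u\})$ copies of the $(i-1)$-unit containing the spine to the $i$-unit containing the spine. Units that do not contain the spine follow the original dynamics.

Let $\Pb_z$ be the law of an ordinary clan with ancestor at $z$, and put $\Q_\bt=\sum_z\Pb_z$. The clans of our system form a Poisson process with intensity $\theta\Q_\bt$.

\begin{lemma}\label{palm}
For $F\ge0$ and $z\in\Omega_N$,
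\begin{equation}\label{palmf}
\Q_\bt\Big[\sum_{x\text{ at }z}F(\text{clan},x)\Big]=\hE F(\mathcal T_\bt+z,o).
\end{equation}
If $F$ is translation invariant, this also equals $\E_0\sum_xF(\text{clan},x)$, where the sum is over all individuals alive at time $0$.
\end{lemma}

\begin{proof}
We use the size-biasing formula for a critical continuous-time Galton--Watson tree (see \cite{GW}). It says that the expected sum of a functional over the particles alive at a given time equals its expectation for a tree with a spine, along which $\hat\xi-1$ ordinary subtrees branch off at rate $\gamma$. The formula remains valid when the particles carry any Markov motion that does not affect the branching.

Apply it first to the $(k-1)$-units of the clan, whose motion is their internal evolution. This produces $A_k$ and a distinguished $(k-1)$-unit with the ordinary internal dynamics. Given the history of that unit, the side branches are ordinary. Now apply the formula to the $(k-2)$-units inside it, and continue down to the individuals. Finally reverse the spine, using the symmetry of the walk.
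\end{proof}

The ancestral line of an individual $x\ne o$ leaves the spine at an atom $u_1$ of some $A_{i_1}$. It then lies outside the spine's $(i_1-1)$-unit, so it can be copied at later atoms only if they belong to higher levels. Thus $x$ has a {\em chain} $(i_1,u_1),\dots,(i_r,u_r)$ of atoms at which its line was copied, with $i_1<\dots<i_r$ and $u_1<\dots<u_r$. We give $o$ the empty chain.

Given $A=(A_i)$ and the spine, the expected number of individuals with this chain is $\prod_aA_{i_a}(\{u_a\})$, by criticality. Consequently, for any sets $I_i$,
\begin{equation}\label{chain}
\hE\big[\#\{x:\ u_a\in I_{i_a}\text{ for all }a\}\,\big|\,A,\text{spine}\big]\le\prod_{i=1}^k(1+A_i(I_i)).
\end{equation}

The branching rate of a unit does not depend on its content. Therefore, for $\bt'\ge\bt$, we obtain $\mathcal T_\bt$ from $\mathcal T_{\bt'}$ by keeping the individuals with $u_a>-t_{i_a}$ for all $a$. So the $\mathcal T_\bt$ can be realized as an increasing family. Their union $\mathcal T$ is the {\em backward tree}.

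In the rest of this section positions play no role. We put {\em marks} on the edges of the genealogy at rate $\lambda$. Let $C^\lambda(x)$ be the set of individuals at time $0$ joined to $x$ by a path without marks, and put $C^\lambda=C^\lambda(o)$. Let $-\tau$ be the time of the last mark on the spine, so that $\tau$ is exponential with parameter $\lambda$. The set $C^\lambda$ is finite, and it is already contained in $\mathcal T_t$ for $t>\tau$.

Let $G(x)$ be a bounded function of the genealogy of $C^\lambda(x)$ with $x$ distinguished, possibly carrying further independent marks. Let $\bar G$ be its average over $C^\lambda$. In a finite clan, the sum of $G$ over all individuals equals the sum of its cluster averages. Lemma \ref{palm} and $t\to\infty$ therefore give the re-rooting identity
\begin{equation}\label{reroot}
\hE\,G(o)=\hE\,\bar G .
\end{equation}

\subsection{Scaling limit of the cluster size}

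Let $T=1/\lambda\ge1$ and $n_i=T^{1/\beta_i}$, so that $n_1\cdots n_k=T^\mu$. Measure time in units of $T$, and declare a line dead after a mark. Represent an $i$-unit by the measure that gives mass $1/n_i$ to each of its $(i-1)$-units. It then becomes a Markov process $X^{T,i}$ on a countable set $E^T_i\subset E_i$, with semigroup $P^{T,i}_s$. The number of its living individuals is $n_1\cdots n_i\,m_i(X^{T,i})$.

Put $\psi^T_i(v)=Tn_i\psi_i(v/n_i)$. For $0\le f\le n_i$, the usual equation for generating functionals reads
\begin{gather}
\E_\eta\prod_{x\in X^{T,i}_s}\Big(1-\frac{f(x)}{n_i}\Big)=\prod_{x\in\eta}\Big(1-\frac{V^T_sf(x)}{n_i}\Big),\label{pgf}\\
V^T_sf=P^{T,i-1}_sf-\int_0^sP^{T,i-1}_{s-u}\psi^T_i(V^T_uf)\,du .\label{VT}
\end{gather}
The products are over the $(i-1)$-units, and $0\le V^T_sf\le P_s^{T,i-1}f$.

The next lemma iterates the standard particle approximation of a superprocess (see \cite{D}).

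\begin{lemma}\label{super}
There are kernels $P^i_s$ on $E_i$ such that $P^{T,i}_s(\eta_T,\cdot)\Rightarrow P^i_s(\eta,\cdot)$ whenever $T\to\infty$ and $E^T_i\ni\eta_T\to\eta$. For $i\ge1$ they are determined by
\begin{equation}\label{V}
\E_\eta e^{-\langle X^i_s,f\rangle}=e^{-\langle\eta,V_sf\rangle},\qquad
V_sf=P^{i-1}_sf-b_i\int_0^sP^{i-1}_{s-u}(V_uf)^{1+\beta_i}du,
\end{equation}
for bounded continuous $f\ge0$. If also $m_i(\eta_T)\to m_i(\eta)<\infty$, then $m_i(X^{T,i}_s)$ converges in law to $m_i(X^i_s)$, and the means converge.
\end{lemma}

\begin{proof}
The case $i=0$ is trivial. Assume the first assertion for $i-1$. Say that uniformly bounded functions $f^T$ {\em converge continuously} to $f$ if $f^T(x_T)\to f(x)$ whenever $E^T_{i-1}\ni x_T\to x$. By the induction hypothesis and Skorokhod's representation, $P_s^{T,i-1}f^T$ then converges continuously to $P^{i-1}_sf$.

The convex functions $\psi^T_i$ converge locally uniformly to $b_iv^{1+\beta_i}$, with locally bounded Lipschitz constants. Solve (\ref{VT}) and (\ref{V}) by Picard iteration, truncating the argument of the nonlinearity to $[0,\|f\|_\infty]$. Each iterate converges continuously, by dominated convergence in the time integral. The iteration converges uniformly in large $T$. So $V^T_sf$ converges continuously to $V_sf$, and by (\ref{pgf}) the Laplace functionals converge.

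The mean measures $\eta_TP^{T,i-1}_s$ converge weakly, so the laws of $X_s^{T,i}$ are tight. Every $\eta\in E_i$ is a limit of points of $E^T_i$. This proves the first assertion and (\ref{V}), which also shows that the kernels are measurable in $(s,\eta)$.

By (\ref{V}), $X^i_s$ has mean measure $\eta P^{i-1}_s$. Hence $P^i_sm_i=e^{-s}m_i$, and likewise $P^{T,i}_sm_i=e^{-s}m_i$. So the means converge. The function $m_i$ is lower semicontinuous. In a Skorokhod representation we therefore have $\liminf m_i(X^{T,i}_s)\ge m_i(X^i_s)$ a.s. Together with the convergence of the means, this gives convergence in $L^1$.
\end{proof}

\begin{proposition}\label{scaling}
As $\lambda\to0$, $\lambda^\mu|C^\lambda|$ converges in law to a random variable $\hat Y$ with values in $(0,\infty)$. Moreover $\E[(1-e^{-r\hat Y})/\hat Y]$ is given by (\ref{Phi}).
\end{proposition}

\begin{proof}
Fix $s>0$, and let $\pi^T_s$ be the law of $T^{-\mu}|C^\lambda|$ given $\tau=sT$. By Lemma \ref{palm}, this is the size-biased law of $m_k(X^{T,k}_s)$ for the process started from one individual.

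Let $\pi^T_{s,\eps}$ be the same size-biased law for another initial state, in which each $i$-unit consists of $\lceil\eps n_i\rceil$ identical $(i-1)$-units and all individuals are alive. This state converges to $x_\eps$, and its mass converges to $\eps^k$. By Lemma \ref{super}, $\pi^T_{s,\eps}$ converges as $T\to\infty$ to the size-biased law $\pi_{s,\eps}$ of $m_k(X^k_s)$ under $\Pb_{x_\eps}$.

The spine construction for $\pi^T_{s,\eps}$ differs from that for $\pi^T_s$ only by extra atoms of $A_1,\dots,A_k$, in this order, at the initial time. They have masses $\lceil\eps n_i\rceil-1\le\eps n_i$. Counting the chains that use an extra atom, we see that the additional rescaled mass has conditional mean at most
\[
\prod_{i=1}^k\Big(\eps+\frac{1+A_i(sT)}{n_i}\Big)-\prod_{i=1}^k\frac{1+A_i(sT)}{n_i}.
\]
By (\ref{Abound}) this tends to $0$ in probability as $\eps\to0$, uniformly in $T$. Hence $\pi^T_{s,\eps}\to\pi^T_s$ in the Prokhorov metric, uniformly in $T$. This metric is complete, so $\lim_T\pi^T_s$ and $\lim_\eps\pi_{s,\eps}$ exist and coincide. Call the limit $\pi_s$.

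Next we show that $\pi_s(\{0\})=0$. Let $p_i(t)$ be the probability that an $i$-unit started from one individual, without marks, contains an individual at the unscaled time $t$. Let $w_i(t)$ be the survival probability of the Galton--Watson process at level $i$. From $w_i'=-\psi_i(w_i)\le-\kappa w_i^{1+\beta_i}$ we get $w_i(t)\le\const\,t^{-1/\beta_i}$.

The expected number of nonempty $(i-1)$-units at time $t$ is $p_{i-1}(t)$. Hence $p_i(t+u)\le p_{i-1}(t)w_i(u)$, and so $p_k(t)\le\prod_iw_i(t/k)\le\const\,t^{-\mu}$. It follows that
\[
\pi^T_s([0,\delta])\le e^s\delta T^\mu p_k(sT)\le\const\,\delta e^ss^{-\mu},
\]
and therefore $\pi_s(\{0\})=0$.

The first assertion follows, and $\hat Y$ has the law $\int_0^\infty e^{-s}\pi_s\,ds$. Finally,
\[
e^{-s}\int\frac{1-e^{-ry}}{y}\,\pi_{s,\eps}(dy)=\eps^{-k}\E_{x_\eps}\big[1-e^{-rm_k(X^k_s)}\big].
\]
Letting $\eps\to0$ and integrating over $s$ gives (\ref{Phi}).
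\end{proof}

\subsection{Tail bounds}

\begin{lemma}\label{upper}
For $\lambda\le1$ and $\eps>0$, $\hE[1\wedge\eps\lambda^\mu|C^\lambda|]\le\const\,H(\eps)$.
\end{lemma}

\begin{proof}
Put $\sigma=1\vee\lambda\tau$. By (\ref{chain}), the conditional mean of $|C^\lambda|$ given $A$ and $\tau$ is at most $\prod_i(1+A_i(\sigma/\lambda))$. By Jensen's inequality, (\ref{Abound}) and Lemma \ref{H}\,b), the left-hand side is at most $\const\,\hE H(\eps\sigma^\mu)$. By concavity this is at most $\const\,H(\eps)\,\hE\sigma^\mu$.
\end{proof}

For a matching lower bound, divide $(-2T,-T]$ into consecutive intervals $I_1<\dots<I_k$ of equal length. Let $O^\lambda$ be the number of individuals whose chain is $(1,u_1),\dots,(k,u_k)$ with $u_i\in I_i$, and whose line has no mark after $u_1$. This variable is independent of the marks on the spine, and $|C^\lambda|\ge O^\lambda$ if $\tau>2T$.

\begin{lemma}\label{lower}
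Let $\beta<1$. For all sufficiently large $T$ and all $x>0$,
\[
\hP(O^\lambda\ge xT^\mu)\ge\kappa H(1/x).
\]
\end{lemma}

\begin{proof}
There is $\delta\in(0,1]$ such that the variables $a_i=A_i(I_i)/(\delta n_i)$ satisfy
\[
\hP(a_i\ge x)\ge\kappa\,\Pb(W_i\ge x),\qquad x\ge1,
\]
for large $T$. If $\beta_i=1$, this follows from the law of large numbers. If $\beta_i<1$, Karamata's Tauberian theorem applied to $\psi_i'$ gives $\Pb(\hat\xi_i-1\ge y)\ge\kappa y^{-\beta_i}$ for $y\ge1$, and a single large atom suffices. By independence and Lemma \ref{H}\,a),
\begin{equation}\label{atail}
\hP\big(\min_ia_i\ge1,\ a_1\cdots a_k\ge x\big)\ge\kappa H(1/x).
\end{equation}

Now condition on $A$ and assume $\min_ia_i\ge1$. Define functions on $E_i$ by
\[
F_0=m_0,\qquad F_i(\eta)=1\wedge\big(\langle\eta,F_{i-1}\rangle/a_i\big).
\]
By induction, $m_i\ge a_1\cdots a_iF_i$.

There is a constant $K$ with $\psi^T_i(v)\le Kv$ on $[0,1]$. For $0\le f\le1$, (\ref{VT}) then gives $V^T_sf\ge(1-Ks)P^{T,i-1}_sf$. By the semigroup property, $V^T_sf\ge e^{-Ks}P^{T,i-1}_sf$.

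Suppose that $(i-1)$-units $y_1,\dots,y_n$ evolve independently, with branching at level $i$, for rescaled times $s_1,\dots,s_n\le2$. Let $Z\in E^T_i$ be the union of their progenies. We use $1\wedge\sum z_l\ge1-\prod(1-z_l)$ for $z_l\in[0,1]$, and (\ref{pgf}) with $f=F_{i-1}/a_i$, to obtain
\begin{equation}\label{robust}
\E F_i(Z)\ge1-\exp\Big(-\frac1{n_i}\sum_lV^T_{s_l}f(y_l)\Big)
\ge\kappa\Big(1\wedge\frac1{a_in_i}\sum_lP^{T,i-1}_{s_l}F_{i-1}(y_l)\Big).
\end{equation}
By induction on $i$, this shows that $P^{T,i}_sF_i\ge\kappa F_i$ for $s\le2$.

For an unscaled time $u\in[\sup I_i,0]$, let $Z^i_u$ be the rescaled $i$-unit formed by the individuals at time $u$ whose chain is $(1,u_1),\dots,(i,u_i)$ with $u_l\in I_l$. Marks off the spine kill. Put $Z^0_u=1$. The unit $Z^i_u$ is the progeny of the copies of $Z^{i-1}_v$ made at the atoms $v\in I_i$ of $A_i$. Since $A_i(I_i)/(a_in_i)=\delta\le1$, the truncation in (\ref{robust}) is inactive, and
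\[
\hE[F_i(Z^i_u)\mid A]\ge\frac{\kappa}{a_in_i}\int_{I_i}\hE[F_{i-1}(Z^{i-1}_v)\mid A]\,A_i(dv).
\]
Inductively, $\hE[F_k(Z^k_0)\mid A]\ge\kappa$. As $F_k\le1$, the event $F_k(Z^k_0)\ge\kappa/2$ has conditional probability at least $\kappa/2$. On this event
\[
O^\lambda=T^\mu m_k(Z^k_0)\ge\tfrac12\kappa\,T^\mu a_1\cdots a_k .
\]
The lemma follows from (\ref{atail}) and the concavity of $H$.
\end{proof}

These lemmas yield
\begin{equation}\label{Ytail}
\E[1\wedge\eps\hat Y]\asymp H(\eps),\qquad\eps>0 .
\end{equation}
The upper bound comes from Lemma \ref{upper}. For $\beta<1$, Lemma \ref{lower} and $\hP(\tau>2T)=e^{-2}$ give $\Pb(\hat Y\ge1/\eps)\ge\kappa H(\eps)$. For $\beta=1$, use $\E[1\wedge\eps\hat Y]\ge(1\wedge\eps)\E[1\wedge\hat Y]$.

\subsection{A law of large numbers for nested clusters}

Let $\lambda'<\lambda$, and obtain marks of rate $\lambda'$ by independent thinning of the marks of rate $\lambda$.

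\begin{proposition}\label{lln}
If $\lambda\to0$ and $\lambda'/\lambda\to0$, then for every bounded continuous $f$
\[
\frac1{|C^{\lambda'}|}\sum_{x\in C^{\lambda'}}f\big(\lambda^\mu|C^\lambda(x)|\big)\to\E f(\hat Y)\qquad\text{in probability.}
\]
\end{proposition}

\begin{proof}
We may assume $0\le f\le1$. Put $s=(\lambda\lambda')^{-1/2}$, so that $\lambda s\to\infty$ and $\lambda's\to0$. Let $D(x)$ consist of the members of $C^\lambda(x)$ that have the same ancestor as $x$ at time $-s$. Put $G(x)=f(\lambda^\mu|D(x)|)$, and let $\bar G$ be its average over $C^{\lambda'}$.

We have $\hP(D(o)\ne C^\lambda)\le e^{-\lambda s}$. By (\ref{reroot}), $\bar G$ differs from the average in the statement by at most $e^{-\lambda s}$ in $L^1$. Applying (\ref{reroot}) to $G$ and to $G\bar G$ gives
\[
\hE\bar G=\hE G(o)\to\E f(\hat Y),\qquad \Var\,\bar G=\mathrm{Cov}(G(o),\bar G).
\]
It remains to show that this covariance tends to zero.

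Let $\mathcal H$ be generated by the marked history up to time $-s$, together with the later marked evolution of all $(k-1)$-units present at time $-s$, other than the one containing the spine, and of their descendants. Given $\mathcal H$, the descendants of the spine individual at time $-s$ form a copy of $\mathcal T_s$. Hence $G(o)$ is independent of $\mathcal H$.

Let $R$ be the set of individuals at time $0$ that descend from those other $(k-1)$-units and are joined to the spine individual at time $-s$ by a path without $\lambda'$-marks. Let $\bar G_R$ be the average of $G$ over $R$, with $\bar G_R=0$ if $R$ is empty. Then $\bar G_R$ is $\mathcal H$-measurable, so $\mathrm{Cov}(G(o),\bar G_R)=0$.

Let $-\tau'$ be the time of the last $\lambda'$-mark on the spine. With probability tending to one, $\tau'>s$. In that case $R\subset C^{\lambda'}$, and the chains of the individuals in $C^{\lambda'}\setminus R$ use no atom of $A_k$ before $-s$. By (\ref{chain}), the conditional mean of $|C^{\lambda'}\setminus R|$ is at most
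\[
(1+A_k(s))\prod_{i<k}(1+A_i(\tau')).
\]
By (\ref{Abound}) and $\lambda's\to0$, this is $o((\lambda')^{-\mu})$ in probability. On the other hand, $(\lambda')^\mu|C^{\lambda'}|\Rightarrow\hat Y>0$. Hence $|R|/|C^{\lambda'}|\to1$ and $\bar G-\bar G_R\to0$ in probability, which completes the proof.
\end{proof}

\section{The cascade of subordinators}\label{sec4}

\subsection{The entrance law}

\begin{proof}[Proof of Proposition \ref{entrance}]
Since $1-(1-e^{-y})/y\asymp1\wedge y$, (\ref{Ytail}) gives
\[
1-\Phi_j(r)/r\asymp H(rc_j^{-\mu}),
\]
uniformly in $r$ and $j$. Put $r_\ell=r$ and $r_{j+1}=\Phi_j(r_j)$. Then $r_j$ decreases, and $\E e^{-rS_{\ell,L}(a)}=e^{-ar_{L+1}}$.

If $\lim r_j=r_\infty>0$, then $\sum_j(1-r_{j+1}/r_j)<\infty$. Hence $\sum_jH(r_\infty c_j^{-\mu})<\infty$, which is (\ref{S}) by concavity. This proves b).

Under (\ref{S}) we have $r\ge r_{L+1}\ge r(1-\const\sum_{j\ge\ell}H(rc_j^{-\mu}))$. So $S_{\ell,L}(\theta)\to\theta$ in probability as $\ell\to\infty$, uniformly in $L\geq\ell$. These variables are nonnegative with mean $\theta$, so the convergence also holds in $L^1$.

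By monotonicity, $\E|S_{\ell,L}(a)-S_{\ell,L}(a')|=|a-a'|$. Therefore, for $L'>L$,
\[
\E|S_{\ell,L'}(\theta)-S_{\ell,L}(\theta)|=\E|S_{L+1,L'}(\theta)-\theta|,
\]
and the sequence is Cauchy in $L^1$. The identity $\zeta^\theta_\ell=S_\ell(\zeta^\theta_{\ell+1})$ and the $L^1$ convergence to $\theta$ follow by passing to the limit. The convergence is almost sure because $(\zeta^\theta_\ell)$ is a backward martingale.
\end{proof}

\subsection{Coupling a thinned family with the jumps of a subordinator}

For probability measures $\pi,\pi'$ on $(0,\infty)$ with quantile functions $Q,Q'$, put
\[
\rho(\pi,\pi')=\int_0^1\frac{|Q(u)-Q'(u)|}{Q(u)\vee Q'(u)}\,du\le1 .
\]
If $\pi\Rightarrow\pi'$, then $\rho(\pi,\pi')\to0$. In the next lemma, families of positive numbers are regarded as forests of height one.

\begin{lemma}\label{couple}
Let $(y_D)$ be a finite family of positive numbers. Put $a=N^{-1}\sum_Dy_D$ and $\pi=(Na)^{-1}\sum_Dy_D\delta_{y_D}$. Retain each member independently with probability $1/N$. For any $a'\ge0$, the retained family can be coupled and matched with a Poisson process of intensity $a'\nu_j$ at expected cost at most
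\[
|a-a'|+a\big(N^{-1}+2\rho(\pi,\hat\nu_j)\big).
\]
\end{lemma}

\begin{proof}
A Bernoulli and a Poisson variable with mean $1/N$ can be coupled within $N^{-2}$ in $L^1$. At expected cost $a/N$ we may thus replace the retained family by a Poisson process with intensity $ay^{-1}\pi(dy)$.

Let $\chi$ be the quantile coupling of $\pi$ and $\hat\nu_j$. Take a Poisson process of matched pairs with intensity $a(y\vee y')^{-1}\chi(dy,dy')$. Its marginal intensities are dominated by $ay^{-1}\pi(dy)$ and $a\nu_j$. Complete each marginal by independent unmatched points. The matched pairs have expected cost $a\rho(\pi,\hat\nu_j)$, and the unmatched points have expected cost
\[
a\int\Big(2-\frac{y+y'}{y\vee y'}\Big)\chi(dy,dy')=a\rho(\pi,\hat\nu_j).
\]
Finally, passing from $a\nu_j$ to $a'\nu_j$ by adding or deleting points costs $|a-a'|$ on average.
\end{proof}

\section{The hierarchical mean-field limit in equilibrium}\label{sec5}

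We now let the jumps of size greater than $j$ be the marks, with rate $\lambda_j$, and write $C_j=C^{\lambda_j}$ for the $j$-cluster of $o$. Let $\hat Z_j$ be the number of individuals of $\mathcal T$ in $B_j$, divided by $N^j$. Define $\hat Z^\bt_j$ in the same way from $\mathcal T_\bt$.

\subsection{Equilibria and a spatial ergodic theorem}

By (\ref{palmf}), the local pictures of the clans that meet $B_L$ form a Poisson process with the finite intensity measure
\begin{equation}\label{Lambda}
\Lambda_\bt(F)=\theta\sum_{z\in B_L}\hE\Big[\frac{F(\text{local picture of }\mathcal T_\bt+z)}{N^L\hat Z^\bt_L}\Big].
\end{equation}
Let $t_k\to\infty$. On $\{\hat Z_L<\infty\}$ the local picture of $\mathcal T_\bt+z$ is eventually equal to that of $\mathcal T+z$. On the complement, $1/\hat Z^\bt_L\to0$. Hence $\Lambda_\bt$ converges in total variation to the measure given by the same formula for $\mathcal T$, with $1/\infty=0$.

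This proves the convergence in Theorem \ref{persist}. The limit has intensity $\theta$ if $\hat Z_L<\infty$ a.s., and it is empty if $\hat Z_0=\infty$ a.s.

Condition on the genealogy and on the sizes of all jumps. If $x\in C_j\setminus C_{j-1}$, then the position of $x$ is a sum of independent increments, one of which is uniform on $\{|z|=j\}$. For $j>\ell$ it therefore lies in $B_\ell$ with conditional probability at most $N^\ell/(N^j-N^{j-1})$. Consequently
\begin{equation}\label{Zmean}
\hE[\hat Z_\ell\mid\text{genealogy, jump sizes}]\le\frac N{N-1}\sum_{j\ge\ell}N^{-j}|C_j| .
\end{equation}
If $\lambda_\ell\le1$, Jensen's inequality and Lemma \ref{upper} give
\begin{equation}\label{Zbound}
\hE[1\wedge\hat Z_\ell]\le2\sum_{j\ge\ell}\hE[1\wedge N^{-j}|C_j|]\le\const\sum_{j\ge\ell}H(N^{-j}\lambda_j^{-\mu}).
\end{equation}
Under (\ref{P}) the middle series is finite, so the series in (\ref{Zmean}) converges a.s. This proves that (\ref{P}) is sufficient for persistence.

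\begin{proposition}\label{ergodic} (Uniform spatial ergodic theorem)
Assume (\ref{rates}) and (\ref{S}). There is $N_0$ such that (\ref{P}) holds for $N\ge N_0$, and
\[
\lim_{\ell\to\infty}\ \sup_{N\ge N_0}\ \sup_{t>0}\ \E|\zeta^{(N,t)}_\ell-\theta|=0 .
\]
\end{proposition}

\begin{proof}
Choose $N_0$ so that $\lambda_1\le1$ for $N\ge N_0$. By (\ref{lambda}), $N^{-j}\lambda_j^{-\mu}\le c_j^{-\mu}$. So (\ref{P}) holds, and (\ref{Zbound}) shows that $\hat Z^t_\ell\le\hat Z_\ell\to0$ in probability, uniformly in $N$ and $t$. By (\ref{Lambda}),
\[
\E\exp\big(-r\zeta^{(N,t)}_\ell\big)=\exp\Big(-\theta\,\hE\frac{1-e^{-r\hat Z^t_\ell}}{\hat Z^t_\ell}\Big)\to e^{-r\theta},
\]
uniformly in $N$ and $t$. Since $\zeta^{(N,t)}_\ell$ is nonnegative with mean $\theta$, the assertion follows.
\end{proof}

\subsection{Local extinction}

\begin{proof}[End of the proof of Theorem \ref{persist}]
Here $N$ is fixed, and constants may depend on it. We assume $\hP(\hat Z_0<\infty)>0$ and deduce (\ref{P}). Put $T_j=1/\lambda_j$ and $\eps_j=N^{-j}T_j^\mu$, and note that $T_j\to\infty$.

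\medskip\noindent{\em Step 1: a maximal inequality.}
In a finite clan, consider the maximal balls in which its density exceeds $K$. They are disjoint. In each of them, the sites with at most $K'$ occupants hold at most a fraction $K'/K$ of the individuals. By Lemma \ref{palm} and $t\to\infty$,
\[
\hP\big(\hat Z_0\le K',\ \sup_j\hat Z_j>K\big)\le K'/K .
\]
Hence the event $\Gamma=\{\sup_j\hat Z_j\le K\}$ has positive probability for some $K$.

\medskip\noindent{\em Step 2: the case $\beta=1$.}
Fix $j$. Add fictitious jumps of size $j+1$, which do not move the individual, at rate $q_{j+1}/(N-1)$. A real or fictitious jump of size greater than $j$ then resamples coordinate $j+1$ uniformly. Take all these jumps as marks. Their rate $\lambda_j'$ lies in $[\lambda_j,2\lambda_j]$.

Under $\Q_t$, let $Z_j$ be the density of the clan in $B_j$, and put $u_j=\Q_t[1-e^{-Z_j}]\in[0,1]$. Condition on the genealogy, on the marks and their sizes (but not on which are fictitious), and on the coordinates beyond $j+1$. The clusters $D$ in $B_{j+1}$ then fall into $B_j$ independently, each with probability $1/N$. So $Z_j$ takes values in $[0,NZ_{j+1}]$, and it has conditional mean $Z_{j+1}$ and conditional variance $(1-N^{-1})N^{-2j-1}\sum_D|D|^2$. Taylor's formula and (\ref{palmf}) give
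\[
u_{j+1}-u_j\ge\frac{e^{-NK}}4\,\Q_t\Big[N^{-2j-1}\sum_D|D|^2;\ Z_{j+1}\le K\Big]
\ge\frac{e^{-NK}}4\,N^{-j}\,\hE\big[|C^{\lambda_j'}\cap\mathcal T_t|;\ \Gamma\big].
\]
Summing over $j$ and letting $t\to\infty$ yields $\sum_jN^{-j}\hE[|C^{\lambda'_j}|;\Gamma]<\infty$.

By Proposition \ref{scaling}, there is $\delta>0$ with $\hP(|C^{\lambda_j'}|<\delta T_j^\mu)\le\hP(\Gamma)/2$ for large $j$. Hence $\sum_j\eps_j<\infty$, which is (\ref{P}).

\medskip\noindent{\em Step 3: the case $\beta<1$.}
Suppose that $\sum_jH(\eps_j)=\infty$. Partition the indices into finite groups according to the value of $\lfloor\log_2T_j\rfloor$. If $j$ is the first index of a group and $j+n$ is in the same group, then $\eps_{j+n}\le2^\mu N^{-n}\eps_j$. By Lemma \ref{H}\,c), the group contributes at most $\const\,H(\eps_j)$ if $\eps_j\le1$. If $\eps_j>1$, then $H(\eps_j)=1$. So the series still diverges over the first indices.

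Keeping one parity of $\lfloor\log_2T_j\rfloor$, we obtain indices $j_1<j_2<\dots$ with $\sum_nH(\eps_{j_n})=\infty$ for which the windows $(-2T_{j_n},-T_{j_n}]$ are disjoint.

The variable $O_n=O^{\lambda_{j_n}}$ depends only on the atoms in the $n$th window and on the evolution of the copies created at them. The $O_n$ are therefore independent of each other and of the jumps of the spine. By Lemma \ref{lower} and the Borel--Cantelli lemma, the set $J=\{n:O_n>KN^{j_n}\}$ is a.s.\ infinite.

Let $D_n$ be the event that the spine has no jump of size greater than $j_n$ in $(-2T_{j_n},0]$. It has probability $e^{-2}$. Given $J$, the event that $D_n$ occurs for infinitely many $n\in J$ thus has probability at least $e^{-2}$. Because $j_n\to\infty$, it does not depend on the jumps in any bounded time interval. By Kolmogorov's zero-one law it has probability one.

On $D_n$ with $n\in J$ we have $\hat Z_{j_n}\ge N^{-j_n}|C_{j_n}|\ge N^{-j_n}O_n>K$. So $\hP(\Gamma)=0$, which contradicts Step 1.
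\end{proof}

\subsection{From one scale to the next}

From now on the rates are given by (\ref{rates}). The next proposition does not require (\ref{S}).

\begin{proposition}\label{finite}
For every $L$,
\[
\lim_{N\to\infty}\limsup_{t\to\infty}\W\big(\fC^{(N,t)}_L,\ \fC_L(\zeta^{(N,t)}_{L+1})\big)=0,
\]
where the subordinators are independent of $\zeta^{(N,t)}_{L+1}$.
\end{proposition}

\begin{proof}
For $j\le L+1$, let $\mathcal G_j$ be generated by the genealogy, the times and sizes of all jumps, and the coordinates beyond $j$ of all ancestral lines. Given $\mathcal G_{j+1}$, coordinate $j+1$ evolves as follows. It is uniform and independent for the initial individuals. It is resampled uniformly at jumps of size greater than $j+1$. It moves to a uniformly chosen different value at jumps of size $j+1$, and it is otherwise constant.

We realize this by attaching an independent uniform variable $U$ to each initial individual and to each jump of size greater than $j$. The new value is $U$, unless the jump has size $j+1$ and $U$ equals the old value. In that case we redraw uniformly among the other values.

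Distinct $j$-clusters $D$ have distinct founding jumps or initial individuals, so their variables $U_D$ are independent. The old value is uniform and independent of $U_D$. Hence, for a $j$-cluster $D$ in $B_{j+1}$, the events $\{D\text{ lies in }B_j\}$ and $\{U_D=0\}$ differ with conditional probability at most $2N^{-2}$.

We construct the Poisson forest and a matching from the top down. At height $L+1$, take the $(L+1)$-clusters in $B_{L+1}$ and match each with a node that has the same label.

Suppose that the construction has reached height $j+1$, with expected cost $e_{j+1}$ at that height. Condition on $\mathcal G_{j+1}$ and on the auxiliary variables used so far. Let $C$ be a $(j+1)$-cluster in $B_{j+1}$, matched with a node of label $a'$. Apply Lemma \ref{couple} to the numbers $y_D=|D|/N^j$, where $D$ runs through the $j$-clusters contained in $C$ and is retained if $U_D=0$. Then $a=|C|/N^{j+1}$ is the label of $C$, and $\pi$ is
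\[
\pi_C=\frac1{|C|}\sum_{x\in C}\delta_{N^{-j}|C^{\lambda_j}(x)|}.
\]
Replacing the retained clusters by those that really lie in $B_j$ adds at most $2a/N$ to the expected cost.

Do this independently for all matched pairs, and give independent Poisson children to the unmatched nodes of the Poisson forest. The children of an unmatched node of either forest remain unmatched, and their expected total label is the label of that node.

At each step, the new Poisson children are conditionally independent and have the required intensities. So the forest constructed at heights $1,\dots,L$ has the law of $\fC_L(\zeta^{(N,t)}_{L+1})$. By (\ref{palmf}), the expected costs satisfy $e_{L+1}=0$ and
\[
e_j\le e_{j+1}+\theta\Big(\frac3N+2\,\hE\,\rho\big(\pi_{C_{j+1}\cap\mathcal T_t},\hat\nu_j\big)\Big).
\]
As $t\to\infty$, the last expectation tends to $\hE\rho(\pi_{C_{j+1}},\hat\nu_j)$.

For $j\ge1$, (\ref{lambda}) gives $\lambda_j\to0$, $\lambda_{j+1}/\lambda_j\to0$ and $N^{-j}\lambda_j^{-\mu}\to c_j^{-\mu}$ as $N\to\infty$. By Proposition \ref{lln}, $\pi_{C_{j+1}}\Rightarrow\hat\nu_j$ in probability. Hence $\hE\rho(\pi_{C_{j+1}},\hat\nu_j)\to0$, and the proposition follows.
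\end{proof}

\subsection{The limiting cascade}

\begin{proof}[Proof of Theorem \ref{main}]
a) Persistence for $N\ge N_0$ follows from Proposition \ref{ergodic}. For such $N$, the forest $\fC^{(N,t)}_L$ converges to $\fC^{(N)}_L$ in total variation, and both have expected total label $L\theta$. A maximal coupling shows that their $\W$-distance tends to $0$ as $t\to\infty$.

Let $L'\ge L$. Restricting a matching to the heights up to $L$ does not increase its cost. When built from the same subordinators, the restrictions of $\fC_{L'}(a)$ and $\fC_{L'}(a')$ are at expected distance at most $L|a-a'|$. The restriction of $\fC^\theta_{L'}$ is $\fC^\theta_L$. Proposition \ref{finite}, applied at height $L'$, therefore gives
\[
\limsup_{N\to\infty}\W\big(\fC^{(N)}_L,\fC^\theta_L\big)
\le L\Big(\sup_{N\ge N_0}\sup_t\E|\zeta^{(N,t)}_{L'+1}-\theta|+\E|\zeta^\theta_{L'+1}-\theta|\Big).
\]
By Propositions \ref{ergodic} and \ref{entrance}, the right-hand side tends to $0$ as $L'\to\infty$. The block averages converge because the total labels at the various heights are Lipschitz functions for $d$.

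b) Let $L\ge\ell$ and put $r=\Phi_L\circ\dots\circ\Phi_\ell(1)$. The total label of $\fC_L(a)$ at height $\ell$ is $S_{\ell,L}(a)$, and $\E[1-e^{-S_{\ell,L}(a)}]\le ar$. Since $\E\zeta^{(N,t)}_{L+1}=\theta$, Proposition \ref{finite} and Theorem \ref{persist} give
\[
\limsup_{N\to\infty}\E\big[1-e^{-\zeta^{(N)}_\ell}\big]\le\theta r .
\]
By Proposition \ref{entrance}\,b), $r\to0$ as $L\to\infty$.
\end{proof}

\subsection{The genealogy of common ancestors}

\begin{proof}[Proof of Theorem \ref{conj}]
a) The relabelling that turns $\fC^\theta_L$ into $\fF^\theta_{\ell,L}$ turns $\fC^{(N)}_L$ into $\widetilde\fF^{(N)}_{\ell,L}$, up to nodes with label zero. For any matching, the cost at each height after relabelling is at most the original cost at height $\ell$. So a) follows from Theorem \ref{main}.

\medskip
b) Call an individual in $B_j$ {\em $j$-returning} if its ancestral line visited $B_j$ before its last entrance into $B_j$. On the other individuals in $B_j$, the relations $\sim_j$ and $\approx_j$ coincide.

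Let $h_j$ be the probability that the walk started in $B_j$ returns to $B_j$ after leaving it. In the system started at time $-t$, the expected number of $j$-returning individuals in $B_\ell$ is at most $\theta N^\ell h_j$, by (\ref{palmf}). Removing these individuals for all $\ell\le j\le L$ makes the two forests equal. Letting $t\to\infty$ and using Fatou's lemma, we get
\[
\E\,d\big(\fF^{(N)}_{\ell,L},\widetilde\fF^{(N)}_{\ell,L}\big)\le2L\theta\sum_{j=\ell}^Lh_j .
\]

The expected time during which the largest jump so far has size $m$ is at most $1/\lambda_m$. Given the jump sizes, the walk is then in $B_j$ with probability at most $2N^{j-m}$, for $m>j$. A return to $B_j$ is followed by a stay of mean length $1/\lambda_j$. Hence
\[
h_j\le2\lambda_j\sum_{m>j}\frac{N^{j-m}}{\lambda_m}
\le2\lambda_jN^{j/\mu}\sum_{m>j}c_m^{-1}N^{-(m-j)(1-1/\mu)} .
\]
By (\ref{S}), $\inf_mc_m>0$. For $\mu>1$, (\ref{lambda}) now gives $h_j\to0$.

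\medskip
c) Here $k=1$ and $\beta_1=1$. Write $b=b_1$, so that $\hE A_1(s)=2bs$. Let $Q_N$, $\widetilde Q_N$ and $Q$ be the sums of the squared labels at height $\ell$ in $\fF^{(N)}_{\ell,L}$, $\widetilde\fF^{(N)}_{\ell,L}$ and $\fF^\theta_{\ell,L}$. Then $\widetilde Q_N\le Q_N\le(\zeta^{(N)}_\ell)^2$.

We first check that the variables $(\zeta^{(N)}_\ell)^2$ are uniformly integrable. We have
\[
\hE|C_j|=1+2b\int_0^\infty e^{-2\lambda_ju}du=1+b/\lambda_j .
\]
By (\ref{Lambda}), $\Var\,\zeta^{(N)}_\ell=\theta\hE\hat Z_\ell$. So (\ref{Zmean}) and (\ref{lambda}) give $\limsup_N\Var\,\zeta^{(N)}_\ell\le\theta b\sum_{j\ge\ell}c_j^{-1}$.

In the limit, $\E\hat Y=b$ by subsection \ref{ident}. Hence $\Var\,\zeta^\theta_j=\theta b/c_j+\Var\,\zeta^\theta_{j+1}$, and $\Var\,\zeta^\theta_\ell\ge\theta b\sum_{j\ge\ell}c_j^{-1}$. Together with $\zeta^{(N)}_\ell\Rightarrow\zeta^\theta_\ell$, this proves the uniform integrability. In particular $\E\widetilde Q_N\to\E Q<\infty$, by a).

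Suppose that the ranked labels converged. The $n$th largest label is at most $\zeta_\ell^{(N)}/n$, so we would have $Q_N\Rightarrow Q$, and hence $\E Q_N\to\E Q$. It therefore suffices to show that $\liminf\E[Q_N-\widetilde Q_N]>0$. By (\ref{Lambda}),
\[
\E[Q_N-\widetilde Q_N]=\theta N^{-\ell}\,\hE\,\#\{x\text{ in }B_\ell:\ x\sim_\ell o,\ x\not\approx_\ell o\}.
\]

We count only individuals that branch off the spine at a time $-u$ with $u\ge N^{\ell+1}$, while the spine is at some $z\in B_{\ell+1}$. Such an individual satisfies $x\sim_\ell o$ if the spine, continued backwards from $z$, hits $B_\ell$. From $B_{\ell+1}\setminus B_\ell$ the walk enters $B_\ell$ at rate $q_{\ell+1}/(N-1)$, and it leaves $B_{\ell+1}$ at rate $\lambda_{\ell+1}$. So the hitting probability is at least
\[
\alpha_N=\frac{q_{\ell+1}/(N-1)}{q_{\ell+1}/(N-1)+\lambda_{\ell+1}}\to\frac{c_\ell}{c_\ell+c_{\ell+1}}>0 .
\]
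Let $p_u$ be the transition kernel of the walk. Translation invariance, symmetry and the Cauchy--Schwarz inequality give
\[
\sum_{z\in B_{\ell+1}}p_u(0,z)p_u(z,B_\ell)=N^{-\ell}\sum_{z\in B_{\ell+1}}p_u(z,B_\ell)^2
\ge\frac{p_u(0,B_{\ell+1})^2}N\ge\frac{e^{-2\lambda_{\ell+1}u}}N .
\]
Subtracting the expected number of these individuals with $x\approx_\ell o$, we obtain
\[
\E[Q_N-\widetilde Q_N]\ge2b\theta N^{-\ell}\int_{N^{\ell+1}}^\infty\Big(\frac{\alpha_N}Ne^{-2\lambda_{\ell+1}u}-e^{-2\lambda_\ell u}\Big)du .
\]
By (\ref{lambda}), the right-hand side converges to
\[
\frac{b\theta\,c_\ell\,e^{-2c_{\ell+1}}}{c_{\ell+1}(c_\ell+c_{\ell+1})}>0 .
\]
This proves c).
\end{proof}

\section{Appendix}

\subsection{The function $H$}

\begin{lemma}\label{H}
a) $H(\eps)\asymp\eps^\beta(\log(e/\eps))^{p-1}$ for $\eps\le1$. If $\beta<1$, then $\Pb(W_1\cdots W_k\ge x)\asymp H(1/x)$ for $x>0$.

b) Let $W_1',\dots,W_k'$ be independent and nonnegative, with $\E[1\wedge zW_i']\le Kz^{\beta_i}$ for all $z>0$, where $K\ge1$. Then $\E[1\wedge\eps W_1'\cdots W_k']\le K^kH(\eps)$.

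c) $H(\delta\eps)\le\const\,\delta^{\beta/2}H(\eps)$ for $\delta,\eps\le1$.
\end{lemma}

\begin{proof}
a) If $\beta=1$, then $H(\eps)=1\wedge\eps$. Let $\beta<1$. Then $\log(W_1\cdots W_k)$ is the sum of a Gamma variable with shape $p$ and rate $\beta$, and an independent nonnegative variable that has an exponential moment of some order greater than $\beta$. Hence
\[
\Pb(W_1\cdots W_k\ge x)\asymp x^{-\beta}(\log ex)^{p-1},\qquad x\ge1 .
\]
Now use $H(\eps)=\eps\int_0^{1/\eps}\Pb(W_1\cdots W_k\ge x)\,dx$.

b) Since $\E[1\wedge zW_i]\ge1\wedge z^{\beta_i}$, we have $\E[1\wedge zW'_i]\le K\,\E[1\wedge zW_i]$. Replace the factors one at a time.

c) This follows from a).
\end{proof}

\subsection{The subordinators for one and two levels}\label{ident}

For $k=1$, the limit under the integral in (\ref{Phi}) is the solution of $\dot v=-v-b_1v^{1+\beta_1}$ with $v_0=r$. Hence
\[
\Phi(r)=\int_0^r\frac{dv}{1+b_1v^{\beta_1}} .
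\]
For $\beta_1=1$ this is $b_1^{-1}\log(1+b_1r)$. So $\hat Y$ is exponential with mean $b_1$, and the $S_j$ are Gamma processes.

Now let $k=2$, with binary branching at rate one. Then $m_1(X^1)$ is the Feller diffusion with generator $\frac12xf''-xf'$, and the image of $X^2$ under $m_1$ is the superprocess over it with mechanism $v^2/2$. Let $v^{c,r}$ be the cumulant solving
\[
\partial_sv=\tfrac12x\,\partial_x^2v-cx\,\partial_xv-\tfrac12v^2,\qquad v(0,x)=rx,\quad v(s,0)=0 .
\]
Then $\E_{x_\eps}e^{-rm_2(X^2_s)}=\exp(-\eps v^{1,r}(s,\eps))$, and so $\Phi(r)=\int_0^\infty\partial_xv^{1,r}(s,0)\,ds$. The scaling relation $v^{c,r}(s,x)=c\,v^{1,r/c^2}(cs,cx)$ gives
\[
\Phi_j(r)=c_j\int_0^\infty\partial_xv^{c_j,r}(s,0)\,ds .
\]
This is the Laplace exponent found in \cite[subsection 3.2]{DGW} for the equilibrium total mass of the super subcritical Feller branching diffusion with immigration. Thus $S_j(a)$ has the law denoted there by $\Pi^{(2)}_j(a,\cdot)$, and $(\zeta^\theta_\ell)$ is the entrance law of that paper.

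\end{document}
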